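# Cox Regression under Unknown Selection on the Failure Time

Claude

*Autonomous unpublished manuscript*

## Abstract

Survival data often reach the analyst only after a selection that depends on the failure time itself. Existing estimators of the Cox regression coefficients require the selection probabilities to be known, or estimable from recorded truncation times. Even then, the likelihood can have spurious optima when the baseline hazard is unknown. This paper introduces a two-step rank procedure for the case in which both the baseline hazard and the selection function are unknown. Pairing adjacent failure times and matching pairs on their total relative risk removes both functions, with no smoothness or positivity assumption. For $n$ subjects and $d$ continuous covariates satisfying a regularity condition, the procedure takes $O(nd+n\log n)$ operations and has mean squared error of order at most $d/n+\min\{\|\beta\|^2,1/(n\|\beta\|^2)\}$. We prove a matching lower bound. Thus the parametric rate is attainable when $\beta$ is bounded away from zero, and the worst-case minimax risk is of order $d/n+n^{-1/2}$.

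## 1 Introduction

The partial likelihood of Cox (1972) removes the baseline hazard by comparing each failure with the subjects still at risk. However, when inclusion in the data depends on the failure time, the observed risk sets are generally not representative. For example, in studies of transfusion-related AIDS a patient was recorded only if the incubation period had ended before the data were collected (Kalbfleisch and Lawless, 1989). Registries of diagnosed cases raise a harder version of this problem. The chance that a case is reported may vary with the time of onset in an unknown way, and some times may never be reported.

Work on this problem follows two main lines. The first retains the Cox model and relies on information about the selection. Tsai (2009) treated a known sampling bias. Mandel et al. (2018), Rennert and Xie (2018) and Vakulenko-Lagun et al. (2020) estimated sampling weights from recorded truncation times. Such weighting requires positivity, namely that every failure time has some chance of being sampled. Vakulenko-Lagun et al. (2020) discuss the problems of identifiability and consistency that arise otherwise. Likelihood methods, such as those of Finkelstein et al. (1993) and Rennert and Xie (2022), also use recorded truncation times, and estimate the baseline hazard jointly with the coefficients.

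The second line leaves the selection unspecified. Conditioning on the order statistics of the response eliminates it (Kalbfleisch, 1978; Liang and Qin, 2000; Chan, 2013), but this argument needs a parametric odds ratio between response and covariates. In the Cox model that odds ratio contains the unknown cumulative hazard. Chen et al. (2017) showed that the maximum rank correlation estimator of Han (1987) remains valid for transformation models under unknown selection on the response. It gives the coefficients only up to scale, and hence does not give hazard ratios.

The closest work on computation is that of Zilberstein et al. (2026). They proved that stochastic gradient descent recovers the coefficients when the baseline hazard and the selection probabilities are both known. With an unknown baseline hazard, they constructed identifiable models whose negative log-likelihood has a suboptimal local minimum, or whose profile likelihood is flat on a half-line of wrong values. This leaves open whether any estimator is both accurate and efficiently computable when the baseline hazard is unknown, let alone when the selection is unknown as well.

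In this work we answer the question for continuous covariates, with both functions unknown. We give a nearly linear-time estimator and determine the minimax rate, up to constants, jointly in the sample size, the dimension and the size of the effect. The main observation is that two subjects who fail at the same time carry information about that time only through the sum of their relative risks. A sum of two exponentials is not homogeneous in $\beta$, so comparisons between such pairs reveal the scale that comparisons between individuals miss.

## 2 Methods

### 2.1 Model and Likelihood Function

Let $Z\in\mathbb R^d$ be a covariate vector with distribution $G$. Given $Z$, the failure time $T$ has cumulative hazard $\Lambda(t)r(Z)$, where $r(z)=\exp(\beta^Tz)$ and $\Lambda$ is continuous. A subject is sampled with probability $w(T)$, and nothing is recorded about the remaining subjects. The data consist of $n$ independent observations $(T_i,Z_i)$ from

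$$
P(dt,dz)\ \propto\ w(t)\,r(z)\exp\{-\Lambda(t)r(z)\}\,d\Lambda(t)\,G(dz). \tag{1}
$$

All of $\beta,\Lambda,w,G$ are unknown. A selection probability of the form $w(t)\tilde w(z)$ is also covered, since $\tilde w$ can be absorbed in $G$. Write $\beta=\rho u$, with $\rho=\|\beta\|$ and $\|u\|=1$. We take $d\ge2$; a scalar covariate can be supplemented with an independent normal one.

For a known constant $B\geq 1$, we assume the following.

**(C1)** $\|\beta\|\le B$, and $\Lambda(T)\le B$ with probability one under $P$.

**(C2)** For every orthonormal pair $e_1,e_2$, the vector $(e_1^TZ,e_2^TZ)$ has under $G$ a density $g$ with
$$
B^{-1}I(\|x\|\le2)\le g(x)\le B\exp(-\|x\|^2/B).
$$

**(C3)** Two independent sampled times satisfy $E|\Lambda(T_1)-\Lambda(T_2)|\ge1/B$.

Condition (C1) corresponds to a finite study horizon. Condition (C2) holds, with $B$ free of $d$, for normal distributions whose means and covariance eigenvalues are bounded, the latter also away from zero. It is preserved by mixing and, with a larger $B$, by reweighting with a function bounded above and below. Condition (C3) says that some hazard accumulates over the sampled times. The function $w$ need not be smooth or positive, and the sampled fraction of the population may be arbitrarily small.

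### 2.2 Conditioning on the Failure Times

Given all the failure times, the covariate vectors are independent. A subject failing at $t$ has covariate density

$$
q_t(z)=r(z)\exp\{-\Lambda(t)r(z)\}/\mu(t)
$$

with respect to $G$, where $\mu(t)$ is a normalizing constant. This density is free of $w$.

Consider two subjects with times $t_1<t_2$ and relative risks $r_1,r_2$. The log-odds of the observed assignment of covariates to times, against the exchanged assignment, equals

$$
\eta=\{\Lambda(t_2)-\Lambda(t_1)\}(r_1-r_2). \tag{2}
$$

Its sign is that of $u^T(Z_1-Z_2)$, which gives information about $u$ without knowledge of $\Lambda$.

Now suppose that subjects 1 and 2 fail at $t$, and subjects 3 and 4 at $t'>t$. The log-odds against exchanging the two pairs equals

$$
\eta=\{\Lambda(t')-\Lambda(t)\}(r_1+r_2-r_3-r_4). \tag{3}
$$

Hence, pairs with equal total risk are equally likely to appear in either order, whatever $\Lambda$ and $w$ are. If the totals are matched using too small a value of $\rho$, then by convexity the pair with the more dispersed risks has the larger true total, and tends to fail first. Too large a value has the opposite effect.

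Exact ties do not occur, so we pair adjacent order statistics. The increments of $\Lambda$ within these pairs sum to at most $B$, which is why no smoothness is needed.

### 2.3 The Proposed Approach

Let $h=n^{-1/2}$ and $K(x)=I(|x|\le h)/h$. The sample is split into three parts of size $\lfloor n/3\rfloor$. The constants $c_1,C_1,c_2,C_2$ and $L$ below depend only on $B$ and are specified in the appendices.

**Solving an estimating equation.** Given a closed convex set $\mathcal C$, a statistic $\Psi$ and a budget of $M$ subjects, set $p=1-L^{-3}$ and $J=\lceil\log n/\log(1/p)\rceil$. Start from any $\theta_0\in\mathcal C$ and iterate

$$
\theta_j=\operatorname{Proj}_{\mathcal C}\{\theta_{j-1}+L^{-2}\Psi(\theta_{j-1})\},\qquad j=1,\dots,J. \tag{4}
$$

At iteration $j$, $\Psi$ is computed from $m_j=\lfloor(1-p^{1/8})Mp^{(J-j)/8}\rfloor$ unused subjects. The output is $\theta_J$. This is the method of Robbins and Monro (1951) with growing batches. The value of $L$ may differ between its uses.

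**A pilot statistic.** In the first part of the data, let $U_0$ be the average of $\operatorname{sgn}(T_j-T_i)(Z_i-Z_j)$ over disjoint pairs $(i,j)$ formed in order of arrival. Put $\rho_0=\|U_0\|$ and $u_0=U_0/\rho_0$. If $\rho_0=0$, or if $n$ is below a constant $n_0(B)$, return zero.

**The direction.** For a unit vector $b$, let $\Pi=I-bb^T$. For a batch of $m$ subjects define

$$
U(b)=\binom m2^{-1}\sum_{i<j}\operatorname{sgn}(T_j-T_i)\,K\{b^T(Z_i-Z_j)\}\,\Pi(Z_i-Z_j).
$$

Matching on an index goes back to Ahn and Powell (1993). Updating a direction from observations in a narrow band is also used in learning halfspaces (Awasthi et al., 2017).

**The length.** Let $b$ be the estimated direction and $a\ge0$ a candidate for $\rho$. Define $\phi_a(x)=\int_0^xe^{ay}dy$, so that $e^{ax}=1+a\phi_a(x)$. A *block* is a pair of subjects. For a block with covariates $z,z'$, put $x=b^Tz$, $x'=b^Tz'$ and

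$$
R=\phi_a(x)+\phi_a(x'),\qquad V=\{\phi_a(x)-\phi_a(x')\}^2,\qquad \xi=\Pi(z+z').
$$

For blocks $k$ and $l$, write $V_{kl}=V_k-V_l$ and $\xi_{kl}=\xi_k-\xi_l$. Let $N_{kl}=K(R_k-R_l)$ if all four subjects have $|b^TZ|\le1$, and $N_{kl}=0$ otherwise.

Each batch is divided into two halves. In the second half, sort the subjects by failure time and let block $k$ consist of ranks $2k-1$ and $2k$, $k=1,\dots,m$. Define

$$
H(a)=\binom m2^{-1}\sum_{k<l}N_{kl}\,(V_{kl}-\hat f^T\xi_{kl}). \tag{5}
$$

The vector $\hat f$ is obtained from the first half. If $\rho_0>c_2$, set $\hat f=0$. Otherwise, apply (4) on $\{f:b^Tf=0,\ \|f\|\le C_2\}$, with $\Psi(f)$ equal to the average over pairs of blocks of

$$
N_{kl}(V_{kl}-f^T\xi_{kl})\,\xi_{kl}. \tag{6}
$$

In (6), blocks are formed in order of arrival and the times are ignored. Subtracting $\hat f^T\xi_{kl}$ is an orthogonalization in the spirit of Neyman (1959). When $\beta$ is small, it keeps the error in the $d$-dimensional direction from contaminating the estimated length.

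Altogether, after the pilot statistic the procedure has two steps:

1. Apply (4) to the second part of the data, with $\mathcal C=\{v:u_0^Tv=1,\ \|v\|\le4C_1/c_1\}$ and $\Psi(v)=U(v/\|v\|)/\rho_0$. Normalize the output to get $\hat u$.
2. With $b=\hat u$, apply (4) to the third part, with $\mathcal C=[0,\min(B,2\rho_0/c_1)]$ and $\Psi(a)=H(a)/\rho_0$. Call the output $\hat\rho$, and return $\hat\beta=\hat\rho\hat u$.

### 2.4 The Utility of the Proposed Approach

Several sampling designs reduce to model (1).

**Example 1: Truncation without positivity.** Suppose that a subject is seen only if $T$ lies in a random set $S$ independent of $(T,Z)$. Then (1) holds with $w(t)=\Pr(t\in S)$. This includes right and double truncation. The sets need not be recorded, and part of the support of $T$ may be unobservable.

If the sets are recorded, they may depend on $Z$, provided that they are independent of $T$ given $Z$. Fix an interval $I_0$ and retain the subjects with $T\in I_0\subset S$. These follow (1), with $G$ reweighted by $\Pr(I_0\subset S\mid Z)$.

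**Example 2: Unknown ascertainment with censoring.** Suppose that cases are reported with an unknown probability $w_0(T)$, and are then censored at a time $T_c$ independent of everything else. The uncensored cases follow (1) with $w(t)=w_0(t)\Pr(T_c\ge t)$. For step functions $w_0$, this is the sampling scheme of Zilberstein et al. (2026) with covariate-independent censoring.

## 3 Minimax Results

**Theorem 1.** *Under (C1)–(C3), there is a constant $C$, depending only on $B$, such that*

$$
E\|\hat\beta-\beta\|^2\le C\left[\frac dn+\min\left\{\|\beta\|^2,\frac1{n\|\beta\|^2}\right\}\right].
$$

*The estimator uses the failure times only through their ranks. It requires $O(nd+n\log n)$ operations, counting an evaluation of the exponential function as one operation.*

The next result shows that this bound cannot be improved, even by an estimator that knows $G$ and has unlimited computing time.

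**Theorem 2.** *There are absolute constants $B_0$ and $c>0$ such that, for $B\ge B_0$, $n\ge1$, $d\ge2$ and $0<\rho\le1$,*

$$
\inf_{\tilde\beta}\ \sup\ E\|\tilde\beta-\beta\|^2\ \ge\ c\min\left\{\rho^2,\ \frac dn+\frac1{n\rho^2}\right\}.
$$

*The supremum is over models satisfying (C1)–(C3) with $G=N(0,I_d)$ and $\rho/2\le\|\beta\|\le\rho$.*

The two bounds agree up to constants for every $\rho$ between $(d/n)^{1/2}$ and 1, although $\hat\beta$ does not use the value of $\rho$. Taking $\rho=1$ and $\rho=n^{-1/4}$ in Theorem 2 gives the worst-case rate.

**Corollary.** *For $B\ge B_0$ and $n\ge d$, the minimax mean squared error under (C1)–(C3) is of order $d/n+n^{-1/2}$. For small $\varepsilon$, order $d/\varepsilon^2+1/\varepsilon^4$ subjects are necessary and sufficient for root mean squared error $\varepsilon$.*

Theorem 1 is proved in Appendices A–D, and Theorem 2 in Appendix E.

## 4 Discussion

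We have shown that hazard ratios can be recovered from a sample selected on the failure time, without knowing either the selection or the baseline hazard. The cost, in terms of rates, is confined to weak effects. To first order in $\beta$, a smaller effect can be offset by a steeper cumulative hazard and a different selection function. Only the curvature of $\exp(\beta^Tz)$ separates these explanations, and this produces the term $1/(n\|\beta\|^2)$. The lower bound varies $w$, so we do not claim that this term is needed when $w$ is known.

Some restriction on the covariates is unavoidable. For a single binary covariate and any nonzero $\beta,\beta'$ of the same sign, we can write $e^{\beta'z}=a_0+a_1e^{\beta z}$ with $a_1>0$. Replace $\Lambda$ by $\Lambda/a_1$, replace $w$ by a multiple of $we^{a_0\Lambda/a_1}$, and adjust $G$. Then $\beta'$ gives the same distribution (1) as $\beta$.

Our results do not cover mixtures of discrete and continuous covariates, or unrecorded censoring times that depend on the covariates. Zilberstein et al. (2026) allow both in their setting, where $\Lambda$ and $w$ are known. Finally, the constants have not been optimized, and the numerical performance of the procedure remains to be studied.

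## Appendix A: Preliminary Results

In Appendices A–D, the positive constants $c,C$ and those in $O(\cdot)$ depend only on $B$. For $n<n_0(B)$ the bound of Theorem 1 is trivial, so we assume $n\ge n_0(B)$.

The batch sizes in (4) sum to at most $M$, and each is at least $cMn^{-1/8}-1$. The routine is nested at most once. Thus every batch has at least $cn^{3/4}$ subjects, and every average below involves at least $\sqrt n$ subjects or blocks.

We write $E_G$ for expectation when the covariate vectors involved are independent with distribution $G$. An *envelope* $\mathcal E$ is a product of at most $C$ factors $\exp(C|e^TZ_i|)$, where each $e$ is a unit vector that does not depend on the current subjects. We write $X=O^*(\epsilon)$ if $|X|\le C\epsilon\,\mathcal E$ for some envelope. For example, $f^TZ_i=O^*(\|f\|)$. A product of a bounded number of envelopes is an envelope.

**Lemma 1.** *Every envelope has $E_G\mathcal E\le C$. Let $N$ be either $K\{b^T(Z_1-Z_2)\}$ or $N_{kl}$, with $a\in[0,B]$. Integrating $N\mathcal E$ over the covariates of any one subject, with respect to $G$, gives $O^*(1)$. In particular, $E_G(N\mathcal E)\le C$.*

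*Proof.* By the arithmetic–geometric mean inequality, the factors of $\mathcal E$ involving one subject are bounded by a sum of terms $\exp(C|e^TZ|)$. Apply (C2) in a plane containing $b$ and $e$. For every Borel set $A$ this gives

$$
E_G\{I(b^TZ\in A)\exp(C|e^TZ|)\}\le C\min\{1,\operatorname{Leb}(A)\}.
$$

With the other subjects fixed, $N\le1/h$, and $N\ne0$ confines $b^TZ$ to a set of length at most $2he^B$. For $N_{kl}$, this uses $\phi_a'\ge e^{-B}$ on $[-1,1]$. ∎

**Lemma 2.** *Uniformly over times with $\Lambda(t)\le B$,*

$$
q_t=O^*(1),\qquad q_t-1=O^*(\rho),\qquad q_t(z)\ge c\ \text{ if }|u^Tz|\le2. \tag{7}
$$

*The marginal density of a sampled $Z$ with respect to $G$ satisfies the same bounds.*

*Consider two or four subjects with given times. Let $F$ be an integrable function of their covariates that changes sign under the exchange $1\leftrightarrow2$, or under $(1,2)\leftrightarrow(3,4)$, respectively. Let $Q=\prod_iq_{t_i}(Z_i)$, let $Q^*$ be its value after the exchange, and put $\eta=\log(Q/Q^*)$. Then*

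$$
E(F\mid\text{times})=E_G(F\eta\kappa), \tag{8}
$$

*where $\kappa>0$, $\kappa=O^*(1)$, $\kappa-\tfrac12=O^*(\rho)$, and $\kappa\ge c$ when all $|u^TZ_i|\le2$.*

*Proof.* By (C1) and (C2), $c\le\mu(t)\le C$, which gives the first and third bounds in (7). The derivative of $y\mapsto\exp\{y-\Lambda(t)e^y\}$ is bounded by $Ce^{2|y|}$. Hence $r\exp\{-\Lambda(t)r\}=e^{-\Lambda(t)}+O^*(\rho)$ and $\mu(t)=e^{-\Lambda(t)}+O(\rho)$, which gives the second bound. The marginal density is an average of the $q_t$.

By antisymmetry, $E_G(FQ)=\frac12E_G\{F(Q-Q^*)\}$. So (8) holds with $\kappa=(Q-Q^*)/(2\eta)$, interpreted as $Q/2$ when $\eta=0$. By the mean value theorem, $2\kappa$ lies between $Q$ and $Q^*$. Its properties follow from (7). ∎

**Lemma 3.** *Consider $m\ge\sqrt n$ independent units, which are subjects or blocks. Suppose that the covariate vectors are independent, with densities $O^*(1)$ with respect to $G$. Let $F_{kl}$ be a real function of units $k$ and $l$ with $|F_{kl}|\le CN\mathcal E$. Then the average of $F_{kl}$ over $k<l$ has variance at most $C/m$.*

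*Proof.* Since $N^2=N/h$, Lemma 1 gives $EF_{kl}^2\le C/h$. It also shows that the conditional expectation of $F_{kl}$ given either unit is $O^*(1)$. Thus two terms sharing exactly one unit have covariance at most $C$. Terms sharing no unit are independent. The variance is therefore at most $C\{1/m+1/(m^2h)\}\le C/m$. ∎

**Lemma 4.** *Let $\mathcal C$ have diameter at most $L$, where $L\ge2$, and let $\theta^*\in\mathcal C$. Suppose that for all $\theta\in\mathcal C$ and all batch sizes $m$ used in (4),*

$$
(\theta^*-\theta)^TE\Psi(\theta)\ge L^{-1}\|\theta-\theta^*\|^2-L(\epsilon^2+\sigma^2/m),
$$

$$
E\|\Psi(\theta)\|^2\le L\{\|\theta-\theta^*\|^2+\epsilon^2+\sigma^2/m\}.
$$

*Then $E\|\theta_J-\theta^*\|^2\le C_L(n^{-1}+\epsilon^2+\sigma^2/M)$.*

*Proof.* Projection does not increase the distance to $\theta^*$. Expanding the square gives

$$
E\|\theta_j-\theta^*\|^2\le p\,E\|\theta_{j-1}-\theta^*\|^2+3(\epsilon^2+\sigma^2/m_j).
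$$

Iterate this inequality, using $p^J\le1/n$, $\sum_jp^{J-j}\le L^3$ and $\sum_jp^{J-j}/m_j\le C_L/M$. ∎

In each application, $L$ is any constant large enough for these hypotheses to hold.

## Appendix B: The Direction

Assume $\rho>0$ and let $\Delta=Z_1-Z_2$. By the mean value theorem, $r_1-r_2=\rho\,(u^T\Delta)\,\zeta$, where $\zeta$ lies between $r_1$ and $r_2$. Apply (2) and (8) with the earlier subject labelled 1, and then average over the times. This gives

$$
EU_0=\rho E_G\{\Omega\,(u^T\Delta)\Delta\},\qquad EU(b)=\rho E_G\{\Omega\,K(b^T\Delta)(u^T\Delta)\Pi\Delta\}. \tag{9}
$$

Here $\Omega$ is $\zeta$ times the average over the times of $|\Lambda(T_1)-\Lambda(T_2)|\kappa$. It satisfies $0\le\Omega=O^*(1)$. By (C3), $\Omega\ge c$ when $|u^TZ_1|\le2$ and $|u^TZ_2|\le2$.

**The pilot statistic.** By (9), (C2) and Lemma 1, there are constants $0<c_1\le C_1$ such that

$$
u^TEU_0\ge c_1\rho,\qquad\|EU_0\|\le C_1\rho,\qquad E\|U_0-EU_0\|^2\le Cd/n. \tag{10}
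$$

The last two bounds also hold when $\rho=0$. Define the event

$$
\mathcal A=\{\|U_0-EU_0\|\le c_1\rho/2\}.
$$

On $\mathcal A$,

$$
c_1\rho/2\le\rho_0\le2C_1\rho,\qquad u_0^Tu\ge c_1/(4C_1). \tag{11}
$$

For the rest of this appendix and in Appendix C, we condition on the first part of the data and assume $\mathcal A$.

**The mean of $U(b)$.** Write $\Pi u=se$, where $s\ge0$ and $e$ is a unit vector orthogonal to $b$. When $K(b^T\Delta)\neq0$, we have $u^T\Delta=s\,e^T\Delta+O(h)$. So (9) and Lemma 1 give

$$
\|EU(b)\|\le C\rho(s+h),\qquad u^TEU(b)\ge\rho s^2E_G\{\Omega K(b^T\Delta)(e^T\Delta)^2\}-C\rho sh.
$$

Restrict the last expectation to the event that $(b^TZ_i,e^TZ_i)\in[-1,1]^2$ for $i=1,2$. There $|u^TZ_i|\le\sqrt2$, so $\Omega\ge c$, and the density of each projection is at least $1/B$. The expectation is therefore at least $c$, and

$$
u^TEU(b)\ge\rho(cs^2-Ch^2).
$$

Lemma 3, applied to each coordinate, gives $E\|U(b)-EU(b)\|^2\le Cd/m$.

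**Convergence of Step 1.** Let $v^*=u/(u_0^Tu)$, which belongs to $\mathcal C$ by (11). For $v\in\mathcal C$ and $b=v/\|v\|$, we claim that

$$
s\le\|v-v^*\|\le Cs.
$$

The first inequality holds because $s\|v^*\|=\|\Pi(v^*-v)\|$ and $\|v^*\|\ge1$. For the second, write $v^*=\lambda v+\Pi v^*$. Multiplying by $u_0^T$ gives $|1-\lambda|\le\|\Pi v^*\|$. Hence $\|v-v^*\|\le(1+\|v\|)\|\Pi v^*\|\le Cs$.

Since $U(b)$ is orthogonal to $v$,

$$
(v^*-v)^TE\Psi(v)=\|v^*\|\,u^TEU(b)/\rho_0.
$$

By (11), Lemma 4 applies with $\epsilon^2=h^2$ and $\sigma^2=d/\rho^2$. Normalizing gives $\|\hat u-u\|\le2\|\theta_J-v^*\|$. Since $\rho\le B$, we conclude that

$$
E\|\hat u-u\|^2\le\frac{Cd}{n\rho^2}. \tag{12}
$$

## Appendix C: The Length

We now also condition on $b=\hat u$. By (11), the interval $\mathcal C$ of Step 2 contains $\rho$, and every $a\in\mathcal C$ satisfies $a\le C\rho$.

For two blocks, label the subjects of the first 1, 2 and those of the second 3, 4. Put $x_i=b^TZ_i$ and $\sum^\pm y_i=y_1+y_2-y_3-y_4$. We abbreviate $N_{kl},V_{kl},\xi_{kl}$ to $N,V,\xi$.

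**Lemma 5.** *When $N\neq0$,*

$$
\textstyle\sum^\pm\phi_\rho(u^TZ_i)=(\rho-a)\,\omega V+(u-b)^T\xi+O^*(h+\rho\|u-b\|),
$$

*where $c\le\omega\le C$ and $\omega=\tfrac14+O(\rho)$.*

*Proof.* Let $\psi=\phi_\rho\circ\phi_a^{-1}$ on the interval $\phi_a([-1,1])$. At $y=\phi_a(x)$,

$$
\psi'(y)=e^{(\rho-a)x},\qquad\psi''(y)=(\rho-a)e^{(\rho-2a)x}.
$$

Take the block with the smaller spread, and shift both of its $y$-values by the same amount so that the two blocks have the same midpoint $\bar y$. The shift is at most $h/2$. The shifted values lie between those of the other block, so they remain in the interval. The sum $\sum^\pm\psi(y_i)$ changes by $O(h)$.

The derivative of

$$
\nu\mapsto\psi(\bar y+\sqrt\nu/2)+\psi(\bar y-\sqrt\nu/2)
$$

is an average of values of $\psi''/4$. Integrating between $V_l$ and $V_k$ gives

$$
\textstyle\sum^\pm\phi_\rho(x_i)=(\rho-a)\omega V+O(h),
$$

where $\omega$ is a weighted average of $e^{(\rho-2a)x}/4$ over $x\in[-1,1]$. This $\omega$ has the stated properties.

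Next, the mean value theorem gives

$$
\phi_\rho(u^TZ_i)-\phi_\rho(x_i)=(u-b)^TZ_i+O^*(\rho\|u-b\|).
$$

Finally, $\sum^\pm(u-b)^TZ_i=(u-b)^T\xi+\{(u-b)^Tb\}\sum^\pm x_i$. Since $|\phi_a(x)-x|\le Ca$ on $[-1,1]$, we have $|\sum^\pm x_i|\le h+Ca\le h+C\rho$. ∎

**Lemma 6.** *Let $e$ be a unit vector orthogonal to $b$, and let $\mathcal Q$ be the event that $|e^TZ_i|\le1$ for all four subjects. For all real $\lambda_1,\lambda_2$,*

$$
E_G\{N(\lambda_1V-\lambda_2e^T\xi)^2I_{\mathcal Q}\}\ge c(\lambda_1^2+\lambda_2^2).
$$

*Proof.* By (C2), the left side is at least $B^{-4}$ times the corresponding Lebesgue integral over $(x_i,e^TZ_i)\in[-1,1]^2$, $i=1,\dots,4$. The cross term vanishes by symmetry in the variables $e^TZ_i$. It remains to bound $\int N\,dx$ and $\int NV^2dx$ from below.

Change variables to the sum and the difference of the two values $\phi_a(x_i)$ in each block. The Jacobian is bounded above and below, and the new domain contains $[-e^{-B},e^{-B}]^4$. On this cube both integrals factor. The integral of $K(R_k-R_l)$ over the two sums is at least $c$, because $h\le1$. The integrals of $1$ and of $V^2$ over the two differences are positive constants. ∎

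**The vector $\hat f$.** Suppose that $\rho_0\le c_2$, so that $\rho\le2c_2/c_1$. Let $\bar E$ denote expectation for four independent sampled subjects. By (7), their joint density with respect to $G^4$ is $1+O^*(\rho)$. If $c_2$ is small enough, Lemmas 1 and 6 give

$$
c(\lambda^2+\|f\|^2)\le\bar E\{N(\lambda V-f^T\xi)^2\}\le C(\lambda^2+\|f\|^2) \tag{13}
$$

for all real $\lambda$ and all $f\perp b$.

Let $f^*$ minimize $\bar E\{N(V-f^T\xi)^2\}$ over $f\perp b$. Comparing with $f=0$ in (13) shows that $\|f^*\|\le C_2$, for a constant $C_2$ that is unaffected by decreasing $c_2$. The normal equations are

$$
\bar E\{N(V-f^{*T}\xi)\xi\}=0. \tag{14}
$$

The mean of (6) is therefore $\Gamma(f^*-f)$, where $\Gamma=\bar E(N\xi\xi^T)$ has eigenvalues in $[c,C]$ on $b^\perp$. By Lemma 3, the total variance of the average of (6) is at most $Cd$ divided by the batch size. Lemma 4 applies with $\epsilon=0$ and $\sigma^2=d$. With $m$ the number of blocks in (5), it gives

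$$
E\|\hat f-f^*\|^2\le Cd/m. \tag{15}
$$

When $\rho_0>c_2$, put $f^*=\hat f=0$, so that (15) holds trivially.

**The mean of $H(a)$.** Condition on $\hat f$ and on the $2m$ times used in (5). Let $\bar\Lambda_k$ be the mean of the two values of $\Lambda$ in block $k$, and let $\gamma_k\ge0$ be their difference. For $k<l$ put $D_{kl}=\bar\Lambda_l-\bar\Lambda_k\in[0,B]$. Because the blocks are consecutive in time, $\sum_k\gamma_k\le B$.

The log-odds in Lemma 2 is the following perturbation of (3):

$$
\begin{aligned}
\eta&=\{\Lambda(t_3)-\Lambda(t_1)\}(r_1-r_3)+\{\Lambda(t_4)-\Lambda(t_2)\}(r_2-r_4)\\
&=\rho D_{kl}\textstyle\sum^\pm\phi_\rho(u^TZ_i)+O^*\{\rho(\gamma_k+\gamma_l)\}.
\end{aligned}
$$

The summand $F=N(V-\hat f^T\xi)$ changes sign when the blocks are exchanged. By (8) and Lemmas 1 and 5, its conditional mean equals

$$
\rho D_{kl}\big\{(\rho-a)E_G(FV\omega\kappa)+(u-b)^TE_G(F\kappa\xi)\big\}+O\{\rho(h+\rho\|u-b\|+\gamma_k+\gamma_l)\}. \tag{16}
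$$

We claim that the expression in the first pair of braces equals

$$
(\rho-a)\alpha_{kl}+O(\rho\|u-b\|+\|\hat f-f^*\|),\qquad c\le\alpha_{kl}\le C. \tag{17}
$$

First suppose that $\rho_0>c_2$, so that $F=NV$ and $\rho\ge c$. Take $\alpha_{kl}=E_G(NV^2\omega\kappa)$. The upper bound follows from Lemma 1. For the lower bound, use Lemma 6 with $e$ chosen so that $u$ lies in the span of $b$ and $e$. Then $\kappa\ge c$ on $\mathcal Q\cap\{N\neq0\}$. The remaining term is $O(\|u-b\|)=O(\rho\|u-b\|)$.

Now suppose that $\rho_0\le c_2$. We have $\omega=\frac14+O(\rho)$ and $\kappa=\frac12+O^*(\rho)$. Using also (7) and (14),

$$
E_G(FV\omega\kappa)=\tfrac18\bar E\{N(V-f^{*T}\xi)^2\}+O(\rho)+O(\|\hat f-f^*\|),
$$

$$
(u-b)^TE_G(F\kappa\xi)=\tfrac12(u-b)^T\Gamma(f^*-\hat f)+O(\rho\|u-b\|).
$$

Let $\alpha_{kl}$ be the sum of the first two terms on the right of the first equation. By (13), it lies in $[c,C]$ once $c_2$ is small enough. Since $|\rho-a|\le B$ and $\|u-b\|\le2$, this proves (17). We now fix $c_2$.

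Average (16) over $k<l$. The average of $\gamma_k+\gamma_l$ is at most $2B/m$, so

$$
E\{H(a)\mid\text{times},\hat f\}=\rho(\rho-a)\bar\alpha+O(\rho W), \tag{18}
$$

where $W=h+m^{-1}+\rho\|u-b\|+\|\hat f-f^*\|$. Here $c\bar D\le\bar\alpha\le C$, and $\bar D$ is the average of the $D_{kl}$.

To bound $E\bar D$ from below, note that

$$
4\sum_{k<l}D_{kl}=\sum_{i<j}|\Lambda(T_i)-\Lambda(T_j)|-\sum_k\gamma_k.
$$

By (C3), $E\bar D\ge1/B-B/\{2m(m-1)\}\ge1/(2B)$. Hence $E\bar\alpha\ge c$.

**Convergence of Step 2.** Given the times and $\hat f$, the blocks are independent, and Lemma 3 bounds the conditional variance of $H(a)$ by $C/m$. By (15),

$$
EW^2\le C(n^{-1}+\rho^2\|u-b\|^2+d/m).
$$

Together with (11) and (18), this gives

$$
(\rho-a)E\Psi(a)\ge c(\rho-a)^2-C\,EW^2,
$$

$$
E\Psi(a)^2\le C\{(\rho-a)^2+EW^2+1/(m\rho^2)\}.
$$

The batch size is within a constant factor of $m$. Lemma 4 therefore applies with $\epsilon^2=n^{-1}+\rho^2\|u-b\|^2$ and $\sigma^2=d+\rho^{-2}$. Averaging over $b$ and using (12), we obtain

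$$
E(\hat\rho-\rho)^2\le C\left(\frac dn+\frac1{n\rho^2}\right). \tag{19}
$$

## Appendix D: Proof of Theorem 1

By construction, $\|\hat\beta\|\le2\rho_0/c_1$. So (10) gives, for every outcome of the data,

$$
\|\hat\beta-\beta\|\le C(\rho+\|U_0-EU_0\|). \tag{20}
$$

Hence $E\|\hat\beta-\beta\|^2\le C(\rho^2+d/n)$. This is the first of the two required bounds, and it settles the case $\rho=0$.

Let $\rho>0$. Outside $\mathcal A$ we have $\rho\le C\|U_0-EU_0\|$. By (10) and (20), the complement of $\mathcal A$ contributes at most $Cd/n$ to the risk. On $\mathcal A$, use

$$
\|\hat\beta-\beta\|\le|\hat\rho-\rho|+\rho\|\hat u-u\|
$$

together with (12) and (19). This gives the second bound, $C\{d/n+1/(n\rho^2)\}$.

It remains to count operations. Up to normalization,

$$
U(b)=\Pi\sum_iZ_i\sum_{j\ne i}\operatorname{sgn}(T_j-T_i)K\{b^T(Z_i-Z_j)\}.
$$

All the inner sums can be found in $O(m\log m)$ operations. Sort the values $b^TZ_i$, slide a window of half-width $h$ along them, and store the time ranks in the window in a balanced search tree.

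Put $y_k=V_k-\hat f^T\xi_k$. The sum in (5) equals $\sum_ky_k\sum_l\operatorname{sgn}(l-k)N_{kl}$ and is computed in the same way. With $f$ in place of $\hat f$, the sum of (6) over $k<l$ equals $\sum_k\xi_k\sum_lN_{kl}(y_k-y_l)$, which requires only sorting and cumulative sums.

Each projection in (4) is onto an interval or a ball in a hyperplane, and costs $O(d)$. A batch of size $m$ thus costs $O(md+m\log m)$, and no subject is used in two evaluations. The total is $O(nd+n\log n)$. ∎

## Appendix E: Proof of Theorem 2

In this appendix all constants are absolute. Let $G=N(0,I_d)$, $\|\beta\|\le1$ and $\theta\in[1,2]$. Define

$$
\Lambda(t)=\min(t,1)+\theta(t-1)_+,\qquad w(t)=e^{\Lambda(t)-3}I(1\le t\le2).
$$

Then $w\le1$. With respect to the product of Lebesgue measure on $[1,2]$ and $G$, the density (1) is proportional to $e^{\ell}$, where

$$
\ell(t,z)=\beta^Tz-\Lambda(t)(e^{\beta^Tz}-1).
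$$

We have $\ell\le|\beta^Tz|+3$, and $\ell\ge-C$ when $|\beta^Tz|\le1$. The normalizing constant therefore lies in $[c,C]$, and $T$ has a density bounded by $C$. It follows that $E|T_1-T_2|\ge c$. Since $\theta\ge1$, (C3) holds for an absolute $B_0$. Conditions (C1) and (C2) hold as well.

Along a smooth path of densities with Fisher information at most $\mathcal I$, two points at parameter distance $\delta$ have squared Hellinger distance $\int(\sqrt{p_1}-\sqrt{p_2})^2\le\mathcal I\delta^2/4$. Their $n$-fold products are then within total variation distance $\delta(n\mathcal I)^{1/2}/2$. For the family above, the Fisher information is the variance of the derivative of $\ell$ along the path.

We use Assouad's lemma in the following form (Tsybakov, 2009, Chapter 2). Suppose that $k$ coordinates of $\beta$ range over the vertices of a cube of side $\delta$, and that the data distributions at neighbouring vertices are within total variation distance $1/2$. Then the maximal mean squared error of any estimator is at least $k\delta^2/16$.

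**The length.** Let $e_1,\dots,e_d$ be the coordinate vectors. For $a\in[\rho/2,\rho]$, take $\beta=ae_1$ and $\theta=\rho/a$. Then

$$
\ell=az_1-(e^{az_1}-1)-\rho(t-1)\phi_a(z_1),
$$

$$
\left|\frac{\partial\ell}{\partial a}\right|=\left|z_1(1-e^{az_1})-\rho(t-1)\frac{\partial\phi_a(z_1)}{\partial a}\right|\le2\rho z_1^2e^{|z_1|}.
$$

Thus $\mathcal I\le C\rho^2$. Take the two points $a=\rho$ and $a=\rho-\delta$, where $\delta=c\min\{\rho,1/(\rho\sqrt n)\}$ with $c$ small. The lemma with $k=1$ bounds the minimax risk from below by

$$
c\min\{\rho^2,1/(n\rho^2)\}. \tag{21}
$$

**The direction.** Take $\theta=1$ and

$$
\beta=\tfrac34\rho e_1+\delta\sum_{j=2}^d\sigma_je_j,\qquad\sigma_j\in\{-\tfrac12,\tfrac12\},
$$

where $\delta=c\min\{n^{-1/2},\rho d^{-1/2}\}$. For small $c$, the whole cube has $\rho/2\le\|\beta\|\le\rho$. Since $\partial\ell/\partial\beta_j=z_j\{1-\Lambda(t)e^{\beta^Tz}\}$, we have $\mathcal I\le C$ along each edge. The lemma with $k=d-1$ gives the lower bound

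$$
c\min\{\rho^2,d/n\}. \tag{22}
$$

The minimax risk is at least the average of (21) and (22). Because $\min(x,y)+\min(x,y')\ge\min(x,y+y')$ for nonnegative $x,y,y'$, Theorem 2 follows. ∎
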